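\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\obj}{\operatorname{obj}}
\newcommand{\tF}{\widetilde F}

\title{Randomized Search under Pressure for All Profits and All Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the search game of Caracci, D\"urr and Verschae. A seeker has $k$ edge queries to locate a node hidden by an adversary in a tree with $n$ nodes, and her profit is a non-increasing function of the number of queries she uses. Their main theorem solves the game in $O(\log n)$ time under two hypotheses: the tree is a line, and every successful search has the same profit. We remove these hypotheses at the price of a factor $1-\eps$. On the line with an arbitrary profit function, we compute and run a $(1-\eps)$-optimal randomized strategy in $O(\log n)+\poly(1/\eps)$ time. For arbitrary trees, budgets and profits, we give a deterministic polynomial-time approximation scheme, and a randomized one with running time $g(\eps)\poly(n)$. The previous algorithm for trees is exponential in $k$.

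Furthermore, we show that exactness is lost in both cases. On trees, computing the value of the game is NP-hard, even for unit profits, diameter six and inverse-polynomial accuracy. Hence there is no fully polynomial scheme unless P${}={}$NP. On the line, the exact value can have $n^{\Omega(1)}$ bits already for $k=3$.
\end{abstract}

\section{Introduction}

Binary search identifies one of $n$ ordered positions with $\lceil\log_2 n\rceil$ comparisons. When fewer comparisons are available, or an early answer is worth more than a late one, a deterministic procedure has to favor some positions over others, and it pays to randomize. Caracci, D\"urr and Verschae~\cite{CDV}, motivated by the tracing of substances in sewage networks, modeled this as a zero-sum game on a tree $G$. The \emph{hider} picks a target node. The \emph{seeker} queries edges, and each answer tells her on which side of the edge the target lies. If she identifies the target with $t$ queries she receives $p(t)$ from the hider, where $p$ is non-increasing and vanishes beyond a budget $k$. In the \emph{unit profit} case, $p(t)=1$ for all $t\le k$.

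The main theorem of~\cite{CDV} treats the line with unit profits. For $k\ge2$ and $n>2^k$ the value of the game is $h/w$, where $(h,w)$ is the least positive solution of $h(n-1)-w(2^k-2)\in\{0,1\}$, and an optimal strategy can be sampled and run in $O(\log n)$ time. For all other instances they compute an equilibrium in time $2^{O(k)}\poly(n)$. On the line this is exponentially slower than their main algorithm. On trees it is exponential in the maximum degree, because the value is zero unless $k$ is at least that degree. They also observe that the seeker's best response is NP-hard for a linear profit function, and note that this does not decide the complexity of the game itself. In this paper we determine how far their main theorem extends.

\paragraph*{Related Literature}
Gal~\cite{Gal} solved the game on the line in which the seeker pays the number of her queries. On trees, the least budget that always suffices can be computed in linear time~\cite{LY}, using a correspondence between strategies and edge labelings~\cite{Der,OP}. So for unit profits it is easy to decide whether the value equals~$1$.

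When the distribution of the target is known, minimizing the expected number of edge queries is NP-hard and has a fully polynomial scheme on trees of bounded degree~\cite{CJLM1,CJLM2}. On all trees it has a $1.5$-approximation~\cite{Hog}, and the version with node queries has an approximation scheme~\cite{BK}. Recent work considers non-uniform query costs~\cite{Szy} and partial knowledge of the distribution~\cite{MSV}. These guarantees concern the expected cost and do not carry over to the probability of success under a budget. We are not aware of an earlier approximation scheme or hardness result for the value of the game.

\paragraph*{Our Contribution}
We prove three things.

\emph{(i)} On the line, logarithmic time suffices for \emph{every} profit function. We compute $(1-\eps)$-optimal strategies for both players, and run the search, in time $O(\log n)+\poly(1/\eps)$ (Theorem~\ref{thm:line}). The idea is to replace the line by one with $O(\eps^{-4})$ nodes and a different profit function.

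\emph{(ii)} For \emph{every} tree, budget and profit function, we compute $(1-\eps)$-optimal strategies deterministically in time $n^{O(1/\eps)}$, and with randomization in time $g(\eps)\poly(n)$ for some function $g$ (Theorem~\ref{thm:tree}). We start from the visibility sets used in the dynamic program of~\cite{CDV}. The new step concerns the way in which the children of a node share the available time steps. After giving up one cheap step, all but a short initial part of this allocation becomes a bipartite matching.

\emph{(iii)} The error cannot be removed. On trees of diameter six with unit profits, it is NP-hard to tell whether the value is $2/3$ or at most $2/3-1/\poly(n)$ (Theorem~\ref{thm:hard}). Thus the dependence on $1/\eps$ in \emph{(ii)} cannot be polynomial unless P${}={}$NP. The same reduction shows that the $2^{O(k)}$ factor in~\cite{CDV} is optimal under the Exponential Time Hypothesis (ETH). On the line, there are instances with $k=3$ and $O(\log n)$ input bits whose value has $\Omega(n^{1/4}\log n)$ bits (Theorem~\ref{thm:bits}). So there is no short fraction like $h/w$ for general profits.

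We leave two finer questions open. We do not know how to derandomize the $g(\eps)\poly(n)$ algorithm. Also, Theorem~\ref{thm:bits} prevents writing down the exact value on the line in polylogarithmic time, but it does not exclude sampling an exactly optimal strategy in that time.

Section~\ref{sec:def} fixes notation. Sections~\ref{sec:line}, \ref{sec:tree} and~\ref{sec:hard} treat the line, general trees and hardness. Two proofs are given in the appendix.

\section{Problem Definition}\label{sec:def}

Let $G=(V,E)$ be a tree with $n\ge2$ nodes. A \emph{search strategy} $T$ queries an edge $e$ and continues with a search strategy for the component of $G-e$ that contains the target, until a single node remains. We view $T$ as a binary tree whose leaves are the nodes of $G$, and write $h_T(v)$ for the depth of $v$. The profit function $p:\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ is non-increasing, with $p(t)=0$ for $t>k$. Queries after time $k$ earn nothing, so this is the same game as the one in which strategies stop at height $k$. We say that $T$ \emph{covers} $v$ if $h_T(v)\le k$. Covering $v$ requires querying all edges incident to $v$.

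For distributions $x$ over strategies and $y$ over nodes, let
\[
\obj(x)=\min_{v}\sum_T x_T\,p(h_T(v)),\qquad \obj(y)=\max_T\sum_v y_v\,p(h_T(v)).
\]
By the minimax theorem, $\max_x\obj(x)=\min_y\obj(y)$. This number is the \emph{value} $u^*$. We call $(x,y)$ an \emph{$\eps$-equilibrium} if $\obj(x)\ge(1-\eps)\obj(y)$. Since $\obj(x)\le u^*\le\obj(y)$, both strategies are then within a factor $1-\eps$ of optimal. The maximization that defines $\obj(y)$ is the \emph{best-response problem}.

Running times count arithmetic operations and accesses to the table of $p$. All numbers that occur have length polynomial in the running time and in the length of the profits. We assume $\eps\le1/2$ throughout.

Approximate best responses are known to yield approximate equilibria; see~\cite{HLP}. We need a version whose running time is independent of the range of the payoffs. It follows from the method of~\cite{GK,You}, and we include a proof in Appendix~\ref{app:mw}.

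\begin{lemma}\label{lm:mw}
Consider a zero-sum game with non-negative payoffs in which the hider has $m\ge2$ pure strategies. Suppose an oracle solves the best-response problem within a factor $1-\eps$. Then $O(m\eps^{-2}\log m)$ oracle calls, each followed by $O(m)$ operations, produce a $3\eps$-equilibrium.
\end{lemma}

\section{Search on a line}\label{sec:line}

Here $G$ is the path on $\{0,\dots,n-1\}$, and a strategy is an ordered binary tree with $n$ leaves. We may use trees with unary vertices, since suppressing these only lowers depths. Dynamic programming over pairs (interval, depth) finds an exact best response in $O(n^4)$ operations. So Lemma~\ref{lm:mw} gives an $\eps$-equilibrium in time $\poly(n,1/\eps)$, and our task is to make $n$ small.

\paragraph*{The Coarse Game.}
Let $R\ge16$ be a power of two and assume $n\ge R^4$. Put
\[
b=\lfloor\log_2(n/R^4)\rfloor,\qquad N=R^22^b,\qquad m=\lceil n/N\rceil+R .
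\]
Then $R^2N\le n<2R^2N$ and $m\le 2R^2+R$. The \emph{long line} has $mN$ nodes, divided into $m$ blocks of $N$ consecutive nodes. For a strategy $T$ on the long line, let $P_i(T)$ be the sum of $p(h_T(v))$ over block $i$.

The \emph{coarse line} has $mR^2$ nodes, called \emph{cells}, divided into $m$ blocks of $R^2$ consecutive cells. Its profit function is
\[
q(t)=\max_{0\le j\le b}2^jp(t+j),
\]
which is non-increasing. For a strategy $S$ on the coarse line, let $Q_i(S)$ be the sum of $q(h_S(c))$ over the cells $c$ of block $i$. In the \emph{coarse game} the seeker chooses $S$, the hider chooses $i$, and the payoff is $Q_i(S)$. The next two lemmas show that the two lines offer almost the same block profits.

\begin{lemma}\label{lm:refine}
For every $S$ there is a $T$ with $P_i(T)\ge(1-1/R^2)Q_i(S)$ for all $i$.
\end{lemma}
\begin{proof}
In each block, set aside a cell of least profit. Replace every other cell, say of depth $t$, by a perfect binary tree with $2^j$ leaves, where $j$ attains the maximum in $q(t)$. These leaves earn $q(t)$ in total. This uses at most $(R^2-1)2^b<N$ nodes of the block. Replace the cell set aside by a balanced tree that supplies the missing number of leaves.
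\end{proof}

\begin{lemma}\label{lm:coarsen}
For every $T$ there is an $S$ with $Q_i(S)\ge(1-6/R)P_i(T)$ for all $i$.
\end{lemma}
\begin{proof}
For each block we choose some disjoint subtrees of $T$ whose leaves all lie in that block, and replace them by trees with $R^2$ cells in total. The roots of the chosen subtrees are called \emph{positions}. The strategy $S$ consists of the new trees and the paths from the root of $T$ to the positions. Different blocks do not interact, so fix one. We proceed in three steps, each of which retains a fraction $1-2/R$ of the profit.

\emph{Step 1: choosing positions.} Cut $T$ at the least depth $t$ for which at least $R$ leaves of the cut tree have a node of the block at or below them. There are fewer than $2R$ such leaves, and they divide the block into parts. At most two of them also have nodes of other blocks below them. Call these \emph{shared}; they have depth exactly $t$. The others, at least $R-2$ in number, are our positions. Discard the least profitable parts, as many as there are shared leaves, and move any surviving part of a shared leaf to a vacated position. If that position has depth less than $t$, extend it to depth $t$ by a unary path. All surviving nodes keep their depths, so their profit $P'$ is at least $(1-2/R)P_i(T)$. Each position now either has depth $t$, or has smaller depth and holds a single node.

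\emph{Step 2: creating cells.} If $q(t)>P'/R$, put one cell at each position. These cells earn at least $(R-2)q(t)\ge(1-2/R)P'$.

Suppose instead that $q(t)\le P'/R$. Each position of depth less than $t$ receives one cell, which loses nothing since $q\ge p$. Let $\kappa$ be the number of other positions. Give a leaf of depth $t+j$ the \emph{volume} $2^{-j}$. By Kraft's inequality, the nodes below these positions have total volume at most $\kappa$.
\begin{itemize}
\item A node of depth at most $t+b$ earns at most $q(t)$ times its volume. If these nodes have total volume $\nu$, replace them by $\lfloor\nu\rfloor$ cells of depth $t$. This loses at most $q(t)$.
\item Sort the deeper nodes by increasing depth and cut the list into groups of $2^b$, the last of which may be incomplete. Replace each complete group, whose largest depth is $t'$, by one cell of depth $t'-b$. Its volume is at most that of the group. It earns at least $2^bp(t')$, which is at least the profit of the next group. So we lose at most the profit of the first group, which is at most $2^bp(t+b)\le q(t)$.
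\end{itemize}
The new volumes are powers of two, each at most $1$, and they sum to at most $\kappa$. By the converse of Kraft's inequality the cells can be arranged below the $\kappa$ positions without exceeding the stated depths. Put one cell at each position that remains empty. The profit is at least $P'-2q(t)\ge(1-2/R)P'$.

\emph{Step 3: adjusting the number of cells.} We have created between $R-2$ and $R^2+2R$ cells. If there are more than $R^2$, keep the $R^2$ most profitable. If there are fewer, replace the least profitable cell by a tree with the required number of leaves. Either operation retains a fraction $1-2/R$ of the profit.
\end{proof}

\paragraph*{The Strategies of the Players.}
It remains to pass from blocks to single nodes. The seeker does this with a random shift, and the hider with a random contraction.

\begin{theorem}\label{thm:line}
On the line, for any budget and any non-increasing profit function, an $\eps$-equilibrium can be computed in implicit form in time $O(\log n)+\poly(1/\eps)$. The seeker can sample her strategy and carry out the whole search within the same time, using $O(\log(n/\eps))$ random bits.
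\end{theorem}
\begin{proof}
Let $R$ be the least power of two with $R\ge14/\eps$. If $n<R^4$, apply Lemma~\ref{lm:mw} directly and round the probabilities as described below. Otherwise, compute $q(t)$ for all $t\le mR^2$. As $2^tq(t)$ is the maximum of $2^{t'}p(t')$ over the window $t\le t'\le t+b$, a sliding-window scan does this in $O(b+R^4)$ operations, and also finds the maximizers. Then use Lemma~\ref{lm:mw} to find a $(3/R)$-equilibrium $(x',y')$ of the coarse game in time $\poly(R)$. Multiply the probabilities of $x'$ by $1-1/R$, round them up to multiples of $2^{-j}$, where $2^j$ is the least power of two that is at least $R$ times the size of the support, and assign the remaining mass arbitrarily. Now $x'$ can be sampled with $O(\log R)$ bits, and $\obj(x')\ge(1-4/R)\obj(y')$.

The seeker draws $S$ from $x'$ and turns it into $T$ by Lemma~\ref{lm:refine}. She draws $\sigma$ uniformly from $\{0,\dots,RN-1\}$, identifies each node $v$ with node $v+\sigma$ of the long line, and follows $T$, skipping comparisons whose outcome is known. For fixed $v$, the $RN$ possible values of $v+\sigma$ include at least $R-1$ entire blocks. Hence her mixed strategy $x$ satisfies
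\[
\obj(x)\ge\frac{R-1}{RN}\Bigl(1-\frac1{R^2}\Bigr)\obj(x')\ge\Bigl(1-\frac2R\Bigr)\frac{\obj(x')}N .
\]
The tree $T$ has height $O(R^4+\log n)$ and consists of $S$ with balanced trees attached, so it can be followed without being built.

For the hider, let $\ell=mN-n$, so that $\ell+1\le(R+1)N\le2n/R$. For each $w\in\{0,\dots,n-1\}$, contracting the interval $[w,w+\ell]$ turns the long line into $G$. The hider draws a block from $y'$ and a uniform node $v$ in it. She then draws $w$ uniformly among the values with $v\notin[w,w+\ell]$, of which there are at least $(1-2/R)n$, and hides at the image of $v$. For each $w$, any strategy for $G$ extends to a strategy $T_w$ for the long line in which the nodes outside $[w,w+\ell]$ keep their depths. By Lemma~\ref{lm:coarsen}, $\sum_iy'_iP_i(T_w)\le\obj(y')/(1-6/R)$. Averaging over $w$, her mixed strategy $y$ satisfies
\[
\obj(y)\le\frac{\obj(y')}{(1-2/R)(1-6/R)N}.
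\]
Together these bounds give $\obj(x)\ge(1-14/R)\obj(y)$.
\end{proof}

For unit profits the exact value is a fraction with $O(\log n)$ bits. The following theorem, proved in Appendix~\ref{app:bits}, shows that this fails once there are two positive profit levels.

\begin{theorem}\label{thm:bits}
For an integer $r$, consider the line with $n=4r^2+4$ nodes, budget $k=3$, and profits $p(t)=3r+1$ for $t\le2$ and $p(3)=r$. As $r\to\infty$, writing the value of the game as a fraction requires $\Omega(n^{1/4}\log n)$ bits.
\end{theorem}

\section{An Approximation Scheme for the General Case}\label{sec:tree}

Let $G$ be any tree. By Lemma~\ref{lm:mw} it suffices to approximate the best response to a given $y$. We first round the profits. Node $v$ can be found with $\deg(v)$ queries and no fewer, so $\mu=\max_vy_vp(\deg v)$ is a lower bound on the optimum, and we may assume $\mu>0$. Define
\[
w_v(t)=\Bigl\lfloor\frac{n}{\eps\mu}\,y_v\,p(\max\{t,\deg v\})\Bigr\rfloor .
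\]
Maximizing $\sum_vw_v(h_T(v))$ in place of the true objective loses at most an $\eps$ fraction of the optimum. Each $w_v$ is non-increasing, and all total profits are integers between $0$ and $W=\lceil n^2/\eps\rceil$.

\subsection{Edge Labelings}

We recall the labelings of~\cite{Der,OP,CDV}, with labels standing for times. A labeling $f$ of the edges by positive integers is \emph{valid} if the path between any two edges with the same label contains an edge with a smaller label. Let $h_f(v)$ be the largest label at $v$. A strategy $T$ gives a valid labeling with $h_f=h_T$, by labeling each edge with the time at which it is queried. Conversely, a valid labeling gives a strategy with $h_T\le h_f$: always query the unique edge of least label in the current component. Indeed, the labels queried increase, and the last query is incident to the target. So we may optimize over valid labelings.

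Root $G$ at a node $r$. Let $G_v$ be the subtree of $v$ and $n_v$ its number of nodes. For $v\ne r$, let $e_v$ be the parent edge of $v$, and call $H_v=G_v+e_v$ a \emph{branch}. The \emph{profit} of a labeling $f$ of $H_v$ is $\sum_{u\in G_v}w_u(h_f(u))$. An edge of $H_v$ is \emph{visible} if no edge above it in $H_v$ has a smaller label. Let $L(f)$ be the set of labels of visible edges; its maximum is $f(e_v)$.

Suppose $f(e_v)=\tau$, and let $f_c$ be the restriction of $f$ to the branch of a child $c$ of $v$. Directly from the definitions, $f$ is valid if and only if all $f_c$ are valid and the sets $L(f_c)$ are pairwise disjoint and avoid $\tau$. Moreover,
\begin{equation}\label{eq:compose}
L(f)=\{\tau\}\cup\bigcup_c\bigl(L(f_c)\cap[1,\tau)\bigr).
\end{equation}
In particular, visible edges of a valid labeling have distinct labels. Also, relabeling a branch validly so that its visible set shrinks keeps the whole labeling valid.

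For a finite set $L$ of positive integers, let $F_v(L)$ be the largest profit of a valid labeling of $H_v$ with $L(f)\subseteq L$, and put $F_v(\emptyset)=0$. An \emph{allocation} of a set $X$ gives pairwise disjoint non-empty sets $L_c\subseteq X$ to the children of $v$. Let $A_v(X)$ be the maximum of $\sum_cF_c(L_c)$ over all allocations, or $-\infty$ if there is none. Choosing $\tau=f(e_v)$ and $d=h_f(v)$, we get for non-empty $L$
\begin{equation}\label{eq:rec}
F_v(L)=\max_{\tau\in L,\ \tau\le d\le\tau+n}\ w_v(d)+A_v\bigl((L\cap[1,\tau))\cup(\tau,d]\bigr).
\end{equation}
Here intervals consist of integers. The restriction $d\le\tau+n$ is harmless, because the labels above $\tau$ can be renumbered $\tau+1,\tau+2,\dots$ in order. Likewise, the optimum for $G$ is $\max_{d\le n}w_r(d)+A_r([1,d])$.

Write $L\prec L'$ if the least element of the symmetric difference of $L$ and $L'$ lies in $L'$. This is the lexicographic order familiar from edge ranking~\cite{LY}.

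\begin{lemma}\label{lm:mono}
If $L\preceq L'$, a valid labeling of $H_v$ with $L(f)\subseteq L$ can be turned into one with $L(f)\subseteq L'$ without losing profit. In particular, $F_v(L)\le F_v(L')$.
\end{lemma}
\begin{proof}
Let $t\in L'\setminus L$ be the first difference. If $f(e_v)<t$, then already $L(f)\subseteq L'$. Otherwise $f(e_v)>t$, and by~\eqref{eq:compose} no set $L(f_c)$ contains $t$. Relabel $e_v$ with $t$.
\end{proof}

The next lemma says that a branch holding many time steps can give one up cheaply.

\begin{lemma}\label{lm:free}
If $t$ is the $i$-th smallest element of $L$, then $F_v(L\setminus\{t\})\ge(1-3/i)F_v(L)$.
\end{lemma}
\begin{proof}
Assume $i>3$. Let $f$ attain $F_v(L)$, and let $t_1<\dots<t_i=t$ be the first elements of $L$. Since $L\setminus\{t_j\}\preceq L\setminus\{t\}$, it suffices to remove any one $t_j$ from $L(f)$ at the stated cost. We may thus assume that every $t_j$ labels a visible edge. For $j<i$ this edge is not $e_v$; let $a_j$ be its upper endpoint and $z_j$ its lower endpoint. Let $Z_j$ be the set of nodes reachable from $z_j$ along edges with labels above $t_j$. A visible edge below $z_j$ has a label less than $t_j$, so the sets $Z_j$ are pairwise disjoint.

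Fix $j<i$ and a number $\Lambda$ larger than all labels. Give the edges inside $Z_j$ distinct labels above $\Lambda$, and give $e_{z_j}$ a label $\tau\in(t_j,\Lambda]$. Every edge that leaves $Z_j$ downwards has a label less than $t_j$, and hence less than all the old and new labels of the changed edges. So the new labeling of $H_{z_j}$ is valid, and its visible set is the old one with $t_j$ replaced by $\tau$. We choose $\tau$ in one of two ways.
\begin{itemize}
\item Suppose $a_{j'}=a_j$ for some $j<j'<i$. Take $\tau=f(e_{a_j})$ and relabel $e_{a_j}$ with $t_j$. The labeling of $H_{a_j}$ is valid, and its visible set is the old one intersected with $[1,t_j]$. This removes $t_{j'}$ from $L(f)$. Two labels at $a_j$ were swapped, so only the nodes of $Y_j:=Z_j$ can lose profit.
\item Otherwise take $\tau=\Lambda$. The labeling of $H_{a_j}$ is valid, and its visible set is the old one without $t_j$. This removes $t_j$ from $L(f)$. Only the nodes of $Y_j:=Z_j\cup\{a_j\}$ can lose profit.
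\end{itemize}
Each node lies in at most two of the sets $Y_1,\dots,Y_{i-1}$. So one of these sets carries at most a fraction $2/(i-1)\le3/i$ of the profit.
\end{proof}

\subsection{Simple Allocations}

Let $B=\lceil4\eps^{-1}\log_2n\rceil$. At each node $v$ with children, call one child with the largest subtree \emph{heavy}, and the others \emph{light}. A child $c$ has \emph{charge} $\gamma_c=\log_2(n_v/n_c)$. Light children have charge at least $1$.

Consider an allocation of a set $X'$ to the light children. An allocated element has the charge of its owner. The allocation is \emph{simple} if $X'$ has an initial segment $Y$, the \emph{head}, such that all elements of $Y$ are allocated, their total charge is less than $B$, and each child owns at most one element outside $Y$.

\begin{lemma}\label{lm:simple}
Let $(L_c)$ be a partition of $X'$ into non-empty sets among the light children. There is a simple allocation $(L'_c)$ of $X'$ such that $F_c(L'_c)\ge F_c(L_c)$ for all light children but one, and the remaining child loses at most $\frac3B\sum_c\gamma_cF_c(L_c)$.
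\end{lemma}
\begin{proof}
If the total charge of $X'$ is less than $B$, take $Y=X'$. Otherwise let $X''$ be the shortest initial segment of charge at least $B$, and put $i_c=|L_c\cap X''|$. Among the children with $i_c>0$, let $c^*$ minimize $F_c(L_c)/i_c$, and call the minimum $\phi$. Then
\[
B\phi\le\sum_c\gamma_ci_c\phi\le\sum_c\gamma_cF_c(L_c).
\]
Take the largest element $t$ of $L_{c^*}\cap X''$ away from $c^*$. By Lemma~\ref{lm:free} this costs at most $3\phi$. Let $Y=X'\cap[1,t)$, which has charge less than $B$.

Every child keeps its elements in $Y$. A child that has elements larger than $t$ exchanges all of them for a single element, namely the predecessor in $X'$ of the smallest one. Its set increases in the order $\prec$, so by Lemma~\ref{lm:mono} it loses nothing. The new sets are disjoint, and none contains $\max X'$. If $c^*$ is left with the empty set, give it $\max X'$.
\end{proof}

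\subsection{Dynamic Program}

Let $K_v$ be $n$ times the depth of $v$, and let $\rho_v=1-\frac4B\log_2n_v\ge1-\eps$. Working upwards, we store for each $v\ne r$ a \emph{table} of at most $W+1$ valid labelings of $H_v$. Let $\tF_v(L)$ be the largest profit of a stored labeling with $L(f)\preceq L$. By Lemma~\ref{lm:mono}, this profit can be realized with visible labels in $L$. We maintain the invariant
\begin{equation}\label{eq:inv}
\tF_v(L)\ge\rho_vF_v(L)\qquad\text{for all non-empty }L\subseteq[1,K_v].
\end{equation}
A \emph{candidate} for $v$ is a set $(L(f)\cap[1,t))\cup\{t\}$, where $f$ is stored and $t\le K_v$. Every set $L$ as in~\eqref{eq:inv} contains a candidate with the same value of $\tF_v$. To see this, take $f$ attaining $\tF_v(L)$, and let $t$ be the first difference between $L(f)$ and $L$, or $\max L$ if they are equal.

\begin{lemma}\label{lm:alloc}
Suppose the children of $v$ satisfy~\eqref{eq:inv}. Given $X\subseteq[1,K_v+n]$ that admits an allocation, we can find one with $\sum_c\tF_c(L_c)\ge\rho_vA_v(X)$ in time $2^B\poly(n,1/\eps)$.
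\end{lemma}
\begin{proof}
Start from an optimal allocation. Shrink the set of the heavy child to a candidate $C$ with the same value of $\tF$. If there are light children, enlarge their sets to a partition $(L_c)$ of $X'=X\setminus C$, and apply Lemma~\ref{lm:simple}. Since $\rho_c=\rho_v+4\gamma_c/B\le1$, the resulting simple allocation satisfies
\begin{equation}\label{eq:loss}
\sum_{c\text{ light}}\tF_c(L'_c)\ge\sum_{c\text{ light}}\Bigl(\rho_c-\frac{3\gamma_c}B\Bigr)F_c(L_c)
=\sum_{c\text{ light}}\Bigl(\rho_v+\frac{\gamma_c}B\Bigr)F_c(L_c).
\end{equation}
The heavy child also obtains at least $\rho_v$ times its original profit. So it is enough to try all candidates $C\subseteq X$, and for each to find the best simple allocation of $X'$.

A head is described by its sequence of owners $c_1,\dots,c_j$, where $j<B$ and $\prod_i(n_{c_i}/n_v)>2^{-B}$. The sum of this product over all sequences of length $j$ is at most $1$. Hence there are at most $2^B$ heads of each length, and depth-first search lists them. Given the head, each light child takes at most one further element, and must take one if it has none yet. The best choice is a maximum-weight bipartite matching.
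\end{proof}

The number of heads can be reduced if we allow randomization. The last step of the next proof is the determinant method for matchings~\cite{Lov}.

\begin{lemma}\label{lm:fast}
The task of Lemma~\ref{lm:alloc} has a randomized algorithm with running time $2^{o(B)}\poly(n,1/\eps)$ and error probability at most $2^{-B-n}$.
\end{lemma}
\begin{proof}
Thin out the table of each light child. For each range of profits between consecutive powers of $(1-1/B)^{-1}$, and for profit zero, keep only the labeling with the $\prec$-least visible set. This leaves $O(B\log W)=O(B^2)$ labelings and lowers $\tF_c$ by a factor of at most $1-1/B$. The unused term $\gamma_c/B\ge1/B$ in~\eqref{eq:loss} pays for this.

Call a light child \emph{large} if $n_c\ge n_v/\sqrt B$, and \emph{small} otherwise. Consider the simple allocation from the proof of Lemma~\ref{lm:alloc}, with head $Y$. We try all possibilities for the following data.
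\begin{itemize}
\item The candidate of the heavy child, and $|Y|$.
\item The set $Y'\subseteq Y$ owned by small children. These have charge above $\frac12\log_2B$, so $s:=|Y'|<2B/\log_2B$. As $|Y|<B$, there are $2^{o(B)}$ choices.
\item For each of the at most $\sqrt B$ large children, the part $Y_c$ of $Y$ that it owns after its set is shrunk to a candidate $(L(f)\cap[1,t))\cup\{t\}$. If $t\in Y$, this part is determined by $f$ and $t$. Otherwise $t$ lies beyond $Y$, and the part is $L(f)\cap Y$. So there are $B^{O(\sqrt B)}=2^{o(B)}$ choices in all. We require the sets $Y_c$ and $Y'$ to be disjoint.
\end{itemize}
Put $Y_c=\emptyset$ for small children. It remains to partition $Y'$ among the small children and to match elements of $X'\setminus Y$ to light children.

Form a matrix with one row for each light child. It has one column for each element of $X'\setminus Y$, and one private column for each light child, which stands for taking no such element. An \emph{option} for $c$ is a pair $(A,t)$, where $A\subseteq Y'$ is empty if $c$ is large, and $t$ is an element of $X'\setminus Y$ or the private column of $c$. It gives $c$ the set $L=Y_c\cup A$, together with $t$ in the first case, and is allowed only if $L\neq\emptyset$. Number the elements of $Y'$ by $0,\dots,s-1$, and let $\langle A\rangle=\sum_{j\in A}2^j$. The option adds
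\[
\xi_{c,A,t}\ \alpha^{\tF_c(L)}\beta^{\langle A\rangle}\omega^{|A|}
\]
to entry $(c,t)$, where $\alpha,\beta,\omega$ and all $\xi_{c,A,t}$ are indeterminates. Make the matrix square by adding rows of fresh indeterminates.

Different terms of the determinant involve different sets of indeterminates, so they do not cancel. A sum of $s$ powers of two equals $2^s-1$ only if the powers are $2^0,\dots,2^{s-1}$. Hence the coefficient of $\alpha^P\beta^{2^s-1}\omega^s$ is a non-zero polynomial exactly when some choice of options in distinct columns partitions $Y'$ and has profit $P$. Substitute random integers for all indeterminates other than $\alpha,\beta,\omega$, and compute these coefficients by interpolation in time $2^{O(s)}\poly(n,1/\eps)$. By the Schwartz--Zippel lemma~\cite{Sch}, integers of polynomial length make the error probability as small as required. This finds the best $P$. Deleting options one at a time, as long as $P$ remains attainable, recovers a solution.
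\end{proof}

\begin{theorem}\label{thm:tree}
For any tree, any budget and any non-increasing profit function, an $\eps$-equilibrium can be computed deterministically in time $n^{O(1/\eps)}$. It can be computed with high probability in time $g(\eps)\poly(n)$, where $g$ depends only on $\eps$ and the polynomial does not depend on $\eps$.
\end{theorem}
\begin{proof}
Suppose the children of $v$ have their tables. By~\eqref{eq:rec} and Lemma~\ref{lm:alloc}, we have a procedure that, given a non-empty $L\subseteq[1,K_v]$, returns a valid labeling of $H_v$ with $L(f)\subseteq L$ and profit at least $\rho_vF_v(L)$.

Fix $P\in\{0,\dots,W\}$, and say that $L$ \emph{succeeds} if the procedure returns profit at least $P$. If the largest set $[1,K_v]$ succeeds, run binary search over the non-empty subsets of $[1,K_v]$ in the order $\prec$. Success need not be monotone, but in $O(K_v)=O(n^2)$ steps the search finds a successful set $S$ that is the least set or has an unsuccessful predecessor. Store the labeling returned for $S$. Now take any $L$ and $P=\lceil\rho_vF_v(L)\rceil$. By Lemma~\ref{lm:mono} every set $L'\succeq L$ succeeds, so $S\preceq L$. This proves~\eqref{eq:inv} for $v$.

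At the root, apply Lemma~\ref{lm:alloc} to $X=[1,d]$ for each $d\le n$. Including the rounding, we obtain a best response within a factor $1-2\eps$ in time $2^B\poly(n,1/\eps)=n^{O(1/\eps)}$. With Lemma~\ref{lm:fast} the time is $2^{o(B)}\poly(n,1/\eps)$. The factor $2^{o(B)}$ is at most $2^{\eps B/4}=O(n)$ once $B$ exceeds a threshold depending only on $\eps$, and below that threshold it is bounded by a function of $\eps$. Finally, apply Lemma~\ref{lm:mw} and rescale $\eps$. All this takes $\poly(n,1/\eps)$ calls to Lemma~\ref{lm:fast}, so a union bound controls the error.
\end{proof}

\section{Hardness of the General Case}\label{sec:hard}

We reduce from $3$-colorability of graphs of maximum degree four. This problem is NP-hard~\cite{GJS}, and under ETH it cannot be solved in time $2^{o(\nu)}$ on graphs with $\nu$ vertices~\cite[Lemma~1]{Cyg}. In our trees the seeker chooses between splitting off a group of nodes with one query and querying its members one at a time. A choice of this kind also drives the reduction in~\cite{CJLM1}. The difficulty here is that the input has no weights, so the weights must arise as the hider's strategy.

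\paragraph*{A Hypergraph.}
Given a graph $\Gamma$ of maximum degree four, form a $3$-uniform hypergraph on $V(\Gamma)\times\mathbb Z_3\times\{1,2,3\}$, with $N=9|V(\Gamma)|$ elements. Call each set $\{(u,i,1),(u,i,2),(u,i,3)\}$ a \emph{cloud}. For each $u$, every triple among the nine elements over $u$ that is not a cloud is a hyperedge. For each edge $uu'$ of $\Gamma$, oriented arbitrarily, and each $i$, the triple $\{(u,i,1),(u,i,2),(u',i,1)\}$ is a hyperedge.

A set is \emph{independent} if it contains no hyperedge; let $\alpha$ be the largest size of such a set. An independent set has at most three elements over each $u$, and if it has three they form a cloud. So $\alpha\le N/3$, and equality gives a proper $3$-coloring of $\Gamma$. Conversely, the three cyclic shifts of a proper coloring partition the elements into three independent sets.

The hypergraph has bounded degree, so its $M=O(N)$ hyperedges can be split greedily into $\kappa=O(1)$ matchings. Number the elements $1,\dots,N$. Put $K=2N+M$, and list the hyperedges as $F_{2N+1},\dots,F_K$, one matching after another. For each element $j$, let $D_j=\{2j\}\cup\{t:j\in F_t\}$.

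\paragraph*{The Tree.}
The root $r$ has children $a_1,\dots,a_{2N}$ and $g_1,\dots,g_N$. Node $g_j$ has a child $b_{j,t}$ for each $t\in D_j$; these children form \emph{group} $j$. The $4N+3M$ edges so far form the \emph{skeleton}. We call $a_t$ and $b_{j,t}$ \emph{items} with \emph{deadline} $t$. Let $k=K+4N+3M$, and attach $k-t$ new leaves to each item with deadline $t$. The resulting tree has diameter six and $n=O(N^2)$ nodes, and $k=O(N)$. We use unit profits.

\begin{lemma}\label{lm:yes}
If $\Gamma$ is $3$-colorable, then $u^*\ge2/3$.
\end{lemma}
\begin{proof}
Let $\chi:\{1,\dots,N\}\to\mathbb Z_3$ describe a partition into three independent sets. We define strategies $T_i$ for $i\in\mathbb Z_3$. As long as the answers point towards $r$, at each time $t\le K$ the strategy queries the parent edge of a scheduled node. At times $2j-1$ and $2j$ the scheduled nodes are
\[
(g_j,\,a_{2j})\ \text{ if } i=\chi(j),\qquad (a_{2j-1},\,a_{2j})\ \text{ if } i=\chi(j)+1,\qquad (a_{2j-1},\,b_{j,2j})\ \text{ if } i=\chi(j)+2 .
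\]
For $t>2N$, the hyperedge $F_t$ is not monochromatic, so there is a bijection $i\mapsto j_i$ from $\mathbb Z_3$ to $F_t$ with $\chi(j_i)\ne i$ for all $i$. Strategy $T_i$ schedules $b_{j_i,t}$ at time $t$.

If an answer points towards $g_j$, the strategy queries the parent edges of group $j$ in order of deadline. The deadlines are distinct and at least $2j$, so all are met, and $g_j$ itself is covered. Whenever an answer points towards an item, the strategy queries the edges to its leaves. As the deadline was met, this covers the item and its leaves. If all the first $K$ answers point towards $r$, the strategy queries the remaining skeleton edges, which covers $r$ and all remaining nodes $g_j$.

Each $a_t$ is scheduled in two strategies. Each $b_{j,t}$ is covered by $T_{\chi(j)}$ and scheduled in one other strategy. So the uniform mixture covers every node with probability at least $2/3$.
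\end{proof}

\begin{lemma}\label{lm:no}
There is a positive integer $Z=N^{O(1)}$ such that $u^*\le\frac23-\frac{N/3-\alpha}Z$.
\end{lemma}
\begin{proof}
We assign a price $\pi_t$ to each time $t\le K$, and write $\pi(D)=\sum_{t\in D}\pi_t$. Let $Q=K+1$. If $F_t$ lies in the $i$-th matching, put $\pi_t=(K+1-t)Q^{\kappa-i}$. These prices decrease strictly. A set $D_j$ contains at most one time from each matching, and $K(1+Q+\dots+Q^{\kappa-i-1})=Q^{\kappa-i}-1$. It follows that
\begin{equation}\label{eq:price}
\pi(D_j\cap(t,K])\le\pi_t-1\quad\text{for all }t>2N,\qquad\text{and}\qquad 1\le\pi(D_j\setminus\{2j\})<Q^\kappa .
\end{equation}
For the earlier times put
\[
\pi_{2j}=(N+1-j)Q^\kappa,\qquad \pi_{2j-1}=\pi(D_j)-1 .
\]
The whole sequence is non-increasing, and $\pi(D_j)\le\pi_t$ for $t<2j-1$.

Give each item with deadline $t$ the weight $\pi_t$, and all other nodes weight zero. Let $Z$ be the total weight. Let $\Pi_1$, $\Pi_2$ and $\Pi_3$ be the sums of the prices of the odd times up to $2N$, the even times up to $2N$, and the later times, and let $\Pi$ be their total. Then $\sum_j\pi(D_j)=\Pi_1+N=\Pi_2+3\Pi_3$ and $Z=\Pi_1+\Pi_2+\sum_j\pi(D_j)$. Therefore
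\begin{equation}\label{eq:total}
2Z=3\Pi+N .
\end{equation}

Fix a strategy and consider the sequence of its queries when the target is $r$. Assign each covered item to the first query in this sequence that is incident to the item or, if the item is in group $j$, is the edge $rg_j$. Up to that query, the strategy acts in the same way when the item is the target. An item with deadline $d$ has $k-d+1$ incident edges, and all must be queried by time $k$. So the query at time $t$ is assigned either a single item with deadline at least $t$, or, if it is $rg_j$, only items of group $j$ with deadlines greater than $t$.

Let $I$ be the set of elements $j$ for which the query at time $2j-1$ is $rg_j$. By the properties of the prices, the weight assigned to time $t$ is at most $\pi_t+1$ if $t=2j-1$ with $j\in I$, and at most $\pi_t$ otherwise. Suppose $F_t\subseteq I$. Then no item with deadline $t$ is assigned to a time after $2N$, so by~\eqref{eq:price} the weight assigned to time $t$ is at most $\pi_t-1$. The covered weight is therefore at most
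\[
\Pi+|I|-|\{t:F_t\subseteq I\}|\le\Pi+\alpha ,
\]
since deleting one element from each hyperedge in $I$ leaves an independent set. Normalize the weights and use~\eqref{eq:total}.
\end{proof}

The two lemmas give $u^*=2/3$ if $\Gamma$ is $3$-colorable, and $u^*\le2/3-1/Z$ otherwise. Since $k=O(|V(\Gamma)|)$, we have proved the following.

\begin{theorem}\label{thm:hard}
There is a constant $c$ such that, for unit profits and trees of diameter six, it is NP-hard to distinguish $u^*=2/3$ from $u^*\le2/3-n^{-c}$. Under ETH, the two cases cannot be distinguished in time $2^{o(k)}\poly(n)$.
\end{theorem}

The objective value of an explicitly given mixed strategy of the seeker is easy to evaluate. So, unless P${}={}$NP, no algorithm finds a $(1-\eps)$-optimal strategy in time $\poly(n,1/\eps)$.

\appendix

\section{Proof of Lemma~\ref{lm:mw}}\label{app:mw}

Let $A_{vT}$ be the payoff, and let $J=\lceil\eps^{-2}\ln m+\eps^{-1}\rceil$. Each pure strategy $v$ of the hider has a load $z_v$, initially $0$, and a weight $y_v$, initially $1$. It is \emph{active} while $z_v<J$; afterwards its weight is set to zero. While some $v$ is active, call the oracle on the normalized weights to obtain $T$. If $\sum_vy_vA_{vT}=0$, these weights have objective value zero and we are done. Otherwise let $\lambda=1/\max_{v\text{ active}}A_{vT}$. For each active $v$, add $\lambda A_{vT}$ to $z_v$ and multiply $y_v$ by $1-\eps\lambda A_{vT}$. Each round raises some active load by $1$, so there are at most $mJ$ rounds.

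Let $\Lambda$ be the sum of the step sizes $\lambda$, and let $x$ play the strategy of each round with probability $\lambda/\Lambda$. Then $\obj(x)\ge J/\Lambda$. Let $\beta$ be the least value of $\sum_vy_vA_{vT}/\sum_vy_v$ over all rounds, and let $y$ be the normalized weights of that round. Then $\obj(y)\le\beta/(1-\eps)$.

After the last multiplication, the total weight is at most $me^{-\eps\beta\Lambda}$. Any $v$ that was active in the last round has weight at least $(1-\eps)^{J+1}$ at that moment, because $1-\eps z\ge(1-\eps)^z$ for $z\in[0,1]$. Hence
\[
\beta\Lambda\le\frac{\ln m}\eps+\frac{J+1}{1-\eps}\le\frac{1+\eps}{1-\eps}\,J ,
\]
and $\obj(x)\ge(1-2\eps)\beta\ge(1-3\eps)\obj(y)$. \qed

\section{Proof of Theorem~\ref{thm:bits}}\label{app:bits}

Let $r$ be large, and put $\lambda=2+1/r$, $a=\lambda+1$, $M=2r^2+1$ and $N=2M$. The nodes are $0,\dots,N+1$. After dividing by $r$, the profit is $a$ at depth at most $2$, and $1$ at depth $3$. We cut all strategies at depth $3$, so their leaves are intervals.

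Call a vector $y\ge0$ \emph{feasible} if no strategy collects more than $a+1$ against it. The value of the scaled game is $(a+1)/Z^*$, where $Z^*$ is the largest mass of a feasible vector. Node $0$ is always found no later than node $1$, so moving its mass to node $1$ preserves feasibility. Together with symmetry, this lets us assume $y_0=y_{N+1}=0$ and $y_v=y_{N+1-v}$.

For $0\le v\le N$, put $\pi_v=y_v+y_{v+1}$ and $d_v=(-1)^v(1-\pi_v)$, so that $d_{N-v}=d_v$. Let $E$ and $O$ be the sums of $d_v$ over even and odd $v$. The mass of $y$ is the sum of $\pi_v$ over either parity, so it equals both $M+1-E$ and $M+O$. In particular, $E+O=1$.

\paragraph*{Constraints.}
For $1\le j\le N-1$, some strategy collects $y_{j-1}+ay_j+ay_{j+1}+y_{j+2}=\pi_{j-1}+\lambda\pi_j+\pi_{j+1}$. This is at most $a+1$ if and only if
\begin{equation}\label{eq:local}
s_j:=d_{j-1}+d_{j+1}-\lambda d_j\ge0\ \ (j\text{ odd}),\qquad d_{j-1}+d_{j+1}\le\lambda d_j\ \ (j\text{ even}).
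\end{equation}
Other strategies split off $\{0,1\}$ first and collect $ay_1+y_2+y_3+y_4$ or $ay_1+\pi_j$. They give
\begin{equation}\label{eq:global}
d_1+d_3\le\lambda d_0,\qquad d_j\le ad_0\ \ (j\text{ odd},\ 3\le j\le N-3).
\end{equation}

Write $\lambda=2\cosh\theta$ and $c_v=2\cosh((v-1)\theta)$. Then $c_{v-1}+c_{v+1}=\lambda c_v$, $c_0=c_2=\lambda$ and $c_1=2$. Put $\bar c=a\lambda^2/2$, which tends to $6$ as $r\to\infty$. Let $\ell$ be the number of $i\ge0$ with $c_{2i}\le\bar c$. Then $\ell=\Theta(1/\theta)=\Theta(\sqrt r)$. Define
\[
\Gamma=\frac2\lambda\sum_{i=0}^{\ell-1}c_{2i}+(M+1-2\ell)\frac{a\lambda}2 .
\]
We will show that
\begin{equation}\label{eq:Z}
Z^*=M+1-\frac{\lambda}{\lambda+2-2/\Gamma}.
\end{equation}
This implies the theorem. Indeed, $\sum_{i<\ell}c_{2i}$ is a monic integer polynomial of degree $2\ell-3$ in $\lambda=(2r+1)/r$, so its denominator in lowest terms is $r^{2\ell-3}$. By~\eqref{eq:Z}, this sum is obtained from $u^*$ by a constant number of arithmetic operations with numbers of $O(\log r)$ bits. So $u^*$ has $\Omega(\sqrt r\log r)$ bits.

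\paragraph*{Upper Bound.}
Let $y$ be feasible, and let $s=\sum_{j\text{ odd}}s_j$. Summing the definitions gives $s=2E-2d_0-\lambda O$, that is,
\begin{equation}\label{eq:E}
(\lambda+2)E=\lambda+2d_0+s .
\end{equation}
We claim that $E\le\Gamma(d_0+s/2)$. Then~\eqref{eq:E} gives $(\lambda+2-2/\Gamma)E\ge\lambda$, which is the upper bound in~\eqref{eq:Z}.

There are $M+1-2\ell$ even indices from $2\ell$ to $N-2\ell$, and this number is even. Pair them consecutively. The pair around an odd $j$ contributes $\lambda d_j+s_j\le a\lambda d_0+s_j$ to $E$.

For the even indices near the ends, put $\xi_i=d_{2i}-c_{2i}d_0/\lambda$, so that $\xi_0=0$. Eliminating the odd indices from~\eqref{eq:local} and from the first inequality of~\eqref{eq:global} yields
\[
\xi_{i+1}\le(\lambda^2-2)\xi_i-\xi_{i-1}+s\quad(1\le i<\ell),\qquad 2\xi_1+\xi_2\le s .
\]
Let $U_i=\sinh(2i\theta)/\sinh(2\theta)$. For $0\le i\le\ell$ this is non-negative and $O(\ell)$. Solving the recurrence from a starting index $i_0\in\{0,1\}$ gives
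\[
\xi_i\le U_{i-i_0}\,\xi_{i_0+1}-U_{i-i_0-1}\,\xi_{i_0}+O(\ell^2)s\qquad(i_0<i\le\ell).
\]
If $\xi_1\le0$, take $i_0=0$. If $\xi_1>0$, then $\xi_1+\xi_2\le s$ and $\xi_2\le s$, and we take $i_0=1$. In both cases $\sum_{i<\ell}\xi_i\le O(\ell^3)s$. Altogether $E\le\Gamma d_0+O(\ell^3)s$. The claim follows, because $\ell^3=O(r^{3/2})$ and $\Gamma=\Omega(r^2)$.

\paragraph*{Lower Bound.}
For $0\le v\le N$, define $\delta_v=\min\{c_v,c_{N-v},\bar c\}$ if $v$ is even, and $\delta_v=(\delta_{v-1}+\delta_{v+1})/\lambda$ if $v$ is odd. All $\delta_v$ lie in $[2,7]$. Put $d_v=\delta_v/\sum_u\delta_u$ and $g_v=\sum_{u<v}d_u$. Let $y_v=g_v$ for even $v$, and $y_v=1-g_v$ for odd $v$. This vector is symmetric, has entries in $[0,1]$, vanishes at both ends, and has the given numbers $d_v$. It satisfies $s=0$ and $E=\Gamma d_0$, so by~\eqref{eq:E} its mass is the right side of~\eqref{eq:Z}. It remains to show that $y$ is feasible.

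The odd constraints in~\eqref{eq:local} hold with equality. The even ones then read $\delta_{j-2}+\delta_{j+2}\le(\lambda^2-2)\delta_j$. This holds for each of the three sequences in the definition of $\delta$, and hence for their minimum. For odd $j$ we have $\delta_j\le2\bar c/\lambda=a\delta_0$, so $\pi_j\le1+ad_0$ for all $j$.

Consider a strategy whose first query is $\{w-1,w\}$. If $w=1$, it collects at most $\max\{a+1,3\}=a+1$, and the case $w=N+1$ is symmetric. For $2\le w\le N$ we show that the right side contributes at most $ay_w+y_{w+1}$. By symmetry the left side then contributes at most $y_{w-2}+ay_{w-1}$, and~\eqref{eq:local} finishes the proof.

The last leaf contains $N+1$ and contributes nothing. If $\{w\}$ is a leaf of depth $2$, the bound is clear. Otherwise the right side has at most three further leaves, and those that are singletons have depth $3$. So it contributes at most one of $y_w+y_{w+1}+y_{w+2}$ (with $w+2\le N$), $y_w+1$, and $\max_j\pi_j$. It therefore suffices to check that
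\[
\text{(a) } y_{w+2}\le\lambda y_w,\qquad\text{(b) } 1\le y_w+\pi_w,\qquad\text{(c) } 1+ad_0\le\lambda y_w+\pi_w .
\]
Let $w$ be odd. Then $y_{w+2}\le y_w$ and $\pi_w\ge1$. Also $\lambda y_w\ge\lambda(d_{N-1}+d_N)=(\lambda+2)d_0$. This gives (a), (b) and (c).

Let $w$ be even, so that $y_w=g_w$ and $\pi_w=1-d_w$. For $w=2$ we have $g_4=\lambda(d_1+d_2)=\lambda g_2$ and $d_2=d_0\le g_2$, which give (a) and (b). For $w\ge4$, both follow from $\delta_w+\delta_{w+1}\le\sum_{u<w}\delta_u$, where $\delta_{N+1}:=0$. This holds for $w\ge8$ because all $\delta_u$ lie in $[2,7]$. It holds for $w\in\{4,6\}$ because $\delta_0,\dots,\delta_7$ tend to $2$ as $r\to\infty$. Finally, $s_{w-1}=0$ gives
\[
\lambda g_w-d_w=\lambda g_{w-1}+d_{w-2}\ge\lambda d_0+d_0=ad_0,
\]
which is (c). \qed

\end{document}
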